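\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of orthotropic Lipschitz regularity]{A short proof of Lipschitz regularity for orthotropic functionals with general growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee, Ok and Stroffolini that local minimizers of degenerate orthotropic functionals with Orlicz growth are locally Lipschitz, together with the scale-invariant gradient estimate. Two applications of the ordinary Caccioppoli inequality control the full gradient of a partial derivative wherever that derivative is comparable to the local Lipschitz constant. The Sobolev inequality then bounds the measure of this set from below, and the estimate follows. Neither Moser iteration nor higher integrability is needed.
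\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with gradient bounds for the orthotropic functional
\[
\F_\phi(u;\Omega):=\sum_{i=1}^n\int_\Omega\phi(|u_{x_i}|)\,dx .
\]
Here $\Omega\subset\R^n$ is open, $n\ge2$, and the growth of the N-function $\phi$ lies between two powers in the sense of Assumption~\ref{ass:growth}. Minimality is understood as follows.

\begin{definition}
We say that $u\in W^{1,\phi}_{\loc}(\Omega)$ is a local minimizer of $\F_\phi$ if $\F_\phi(u;B)\le\F_\phi(u+\zeta;B)$ for all balls $B\Subset\Omega$ and all $\zeta\in C^1_0(B)$.
\end{definition}

For the isotropic integrand $\phi(|\xi|)$, all eigenvalues of the Hessian are comparable to $\phi'(|\xi|)/|\xi|$, and gradient estimates go back to Lieberman~\cite{Lie91}. The Hessian of the orthotropic integrand is diagonal with entries $\phi''(|\xi_i|)$, so it may degenerate along every coordinate hyperplane, however large $|\xi|$ is. Lee, Ok and Stroffolini~\cite{LOS} recently showed that the natural gradient bound holds nonetheless. Our aim is to give a simpler proof of their theorem.

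\begin{theorem}\label{thm:main}
Suppose that $\phi$ satisfies Assumption~\ref{ass:growth} with $2\le p\le q$. Then every local minimizer $u\in W^{1,\phi}_{\loc}(\Omega)$ of $\F_\phi$ is locally Lipschitz, and there is $c=c(n,q)>0$ such that
\begin{equation}\label{eq:main}
\|\nabla u\|_{L^\infty(B_{r/2})}\le c\,\phi^{-1}\bigg(\fint_{B_{2r}}\phi(|\nabla u|)\,dx\bigg)
\qquad\text{whenever } B_{2r}\Subset\Omega .
\end{equation}
\end{theorem}

In the power case $\phi(t)=t^p/p$, Ural'tseva and Urdaletova~\cite{UU} obtained gradient bounds for $p\ge4$ by Bernstein's method. Bousquet, Brasco and Julin~\cite{BBJ} treated more degenerate functionals when $n=2$ or $p\ge4$. The full range $p\ge2$ in all dimensions was covered by Demengel~\cite{Dem}, with viscosity methods, and by Bousquet, Brasco, Leone and Verde~\cite{BBLV}, with integral estimates. For exponents depending on the direction, see \cite{BB20,BBL,Lie05}; for double phase functionals, see \cite{ALM}; and for continuity of the gradient in the plane, see \cite{BB18,Kat}.

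The proof in \cite{LOS} extends that of \cite{BBLV}. It starts from a family of Caccioppoli inequalities that mix powers of two partial derivatives. These are chained along a finite staircase of exponents and fed into a Moser iteration, whose gaps are filled by interpolation. A higher integrability estimate and a further absorption argument then lower the exponent on the right-hand side.

We avoid the staircase and all the steps after it by localizing first. We choose a ball on which $|\nabla u|\le cM$ and at whose center $|u_{x_k}|=M$ for some $k$. On the part of this ball where $|u_{x_k}|>M/2$, the linearized equation is elliptic in the direction $x_k$. This single direction suffices, because
\[
\nabla(u_{x_k})=(\nabla u)_{x_k}
\]
and every component of $\nabla u$ is a bounded solution of that same equation. The resulting estimate for $\nabla u_{x_k}$ forces $|u_{x_k}|>M/2$ on a fixed fraction of the ball, so $\phi(M)$ is controlled by the energy.

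The ingredients have earlier sources. Testing the equation for $u_{x_j}$ with $u_{x_j}$ times a function of $u_{x_k}$ is an idea of Bousquet and Brasco~\cite[Proposition~3.1]{BB18}, developed in \cite[Proposition~3.2]{BBLV}; Proposition~\ref{prop:cacc} below is an elementary inequality of this kind. Truncating a derivative at a level comparable to its supremum is familiar from the theory of the $p$-Laplacian~\cite{DiB}. The choice of the ball by a weighted maximum is a standard device in small-energy regularity (see e.g.\ \cite{Sch}), and the measure estimate is a condensed form of De Giorgi's level set argument~\cite{DeG}. Our contribution is the observation that these combine into a direct proof.

Section~\ref{sect:prelim} fixes the hypotheses and states the two classical results that we quote. In Section~\ref{sect:reg} we approximate $u$ by smooth minimizers of functionals with quadratic growth. Section~\ref{sect:cacc} contains the Caccioppoli inequalities, and Section~\ref{sect:proof} the gradient bound.

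\section{Preliminaries and notation}\label{sect:prelim}

We denote by $B_\rho(x_0)$ the open ball with center $x_0$ and radius $\rho$, by $\fint_E$ the mean over $E$, and we set $t_+:=\max\{t,0\}$. The letter $c$ stands for a constant $c\ge1$ that depends only on $n$ and $q$ and may change from line to line.

\subsection{Orlicz functions}
The hypothesis on $\phi$ is the one used in \cite{LOS}.

\begin{assumption}\label{ass:growth}
The function $\phi\in C^1([0,\infty))$ satisfies $\phi(0)=\phi'(0)=0$ and $\phi'>0$ on $(0,\infty)$. For some $1<p\le q<\infty$,
\[
\lambda^{p-1}\phi'(t)\le\phi'(\lambda t)\le\lambda^{q-1}\phi'(t)\qquad\text{for all } t>0,\ \lambda\ge1 .
\]
\end{assumption}

From now on $p\ge2$. With $\mu(t):=\phi'(t)/t$, we then have for $t>0$ and $\lambda\ge1$
\begin{equation}\label{eq:growth}
\mu(t)\le\mu(\lambda t)\le\lambda^{q-2}\mu(t)
\qquad\text{and}\qquad
\lambda^2\phi(t)\le\phi(\lambda t)\le\lambda^q\phi(t).
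\end{equation}
The second pair of inequalities follows from the first, since $\phi(\lambda t)=\lambda^2\int_0^t\tau\mu(\lambda\tau)\,d\tau$. As $\phi'(t)=t\mu(t)$ is strictly increasing, $t\mapsto\phi(|t|)$ is strictly convex on $\R$.

For a ball $B$, the space $W^{1,\phi}(B)$ consists of those $f\in W^{1,1}(B)$ for which $\phi(|f|)$ and $\phi(|\nabla f|)$ are integrable. By \eqref{eq:growth}, it is contained in $W^{1,2}(B)$.

\subsection{Two classical results}
The first is the Sobolev inequality
\begin{equation}\label{eq:sobolev}
\|f\|_{L^{n/(n-1)}(\R^n)}\le c\,\|\nabla f\|_{L^1(\R^n)}
\end{equation}
for Lipschitz functions $f$ with compact support. The second is the solution of Hilbert's nineteenth problem; see \cite{DeG} and \cite[Chapter~3]{FR}.

\begin{lemma}\label{lem:hilbert}
Let $F\in C^\infty(\R^n)$ satisfy $\nu I\le D^2F\le LI$ on $\R^n$ for some $0<\nu\le L<\infty$. Let $B$ be a ball and $g\in W^{1,2}(B)$. Then $\int_BF(\nabla v)\,dx$ has a unique minimizer $v$ in $g+W^{1,2}_0(B)$. It belongs to $C^\infty(B)$ and solves $\operatorname{div}DF(\nabla v)=0$ in $B$.
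\end{lemma}

This lemma serves only to provide smooth approximations. None of our constants depends on $\nu$ or $L$.

\section{Regularization}\label{sect:reg}

We freeze $\mu$ near $0$ and near $\infty$, and then average over dilations. The averaging is borrowed from \cite{HO,LOS}. For $\epsilon\in(0,1)$, choose a nonnegative $\varrho_\epsilon\in C^\infty_0((1,1+\epsilon))$ with integral $1$. For $t\in\R$, set $T_\epsilon(t):=\min\{\max\{|t|,\epsilon\},1/\epsilon\}$ and
\[
\mu_\epsilon(t):=\int_1^{1+\epsilon}\mu(T_\epsilon(st))\varrho_\epsilon(s)\,ds,
\qquad
\psi_\epsilon(t):=\int_0^t\tau\mu_\epsilon(\tau)\,d\tau .
\]
As lower bounds for $\psi_\epsilon$ we use the convex, strictly increasing functions
\[
\phi_m(t):=\int_0^t\tau\mu(\min\{\tau,m\})\,d\tau,\qquad t\ge0,\quad m=1,2,\dots,
\]
which increase to $\phi$ as $m\to\infty$.

\begin{lemma}\label{lem:psi}
The functions $\mu_\epsilon$ and $\psi_\epsilon$ are smooth and even on $\R$, and
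\begin{itemize}
\item[(i)] \eqref{eq:growth} holds with $(\mu_\epsilon,\psi_\epsilon)$ in place of $(\mu,\phi)$;
\item[(ii)] $\mu(\epsilon)\le\mu_\epsilon\le\psi_\epsilon''\le(q-1)\mu_\epsilon\le(q-1)\mu(1/\epsilon)$ on $\R$;
\item[(iii)] $\phi_m(t)\le\psi_\epsilon(t)\le\phi((1+\epsilon)t+\epsilon)$ for $t\ge0$ and $m\le1/\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\mu_\epsilon$ is even and is constant for $|t|\le\epsilon/2$. The substitution $\tau=st$ shows that it is smooth for $t>0$. Part (i) follows from \eqref{eq:growth}, because $T_\epsilon(t)\le T_\epsilon(\lambda t)\le\lambda T_\epsilon(t)$. Differentiating (i) at $\lambda=1$ gives $0\le t\mu_\epsilon'\le(q-2)\mu_\epsilon$. Since $\psi_\epsilon''=\mu_\epsilon+t\mu_\epsilon'$ and $\epsilon\le T_\epsilon\le1/\epsilon$, we obtain (ii). Finally, for $t>0$ and $1\le s\le1+\epsilon$,
\[
\min\{t,m\}\le T_\epsilon(st)\le(1+\epsilon)t+\epsilon .
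\]
Hence $\phi_m'(t)\le\psi_\epsilon'(t)\le\phi'((1+\epsilon)t+\epsilon)$, and (iii) follows by integration.
\end{proof}

For the rest of the paper, fix a local minimizer $u$ of $\F_\phi$ and a ball $B:=B_{2r}\Subset\Omega$, which we may take to be centered at the origin. By Lemmas~\ref{lem:hilbert} and~\ref{lem:psi}(ii), the functional $\F_{\psi_\epsilon}(\,\cdot\,;B)$ has a minimizer $u^\epsilon$ in $u+W^{1,2}_0(B)$, and $v=u^\epsilon$ is a smooth solution of
\begin{equation}\label{eq:pde}
\sum_{i=1}^n\big(\psi_\epsilon'(v_{x_i})\big)_{x_i}=0\quad\text{in } B .
\end{equation}
Weak convergence of these approximations will be enough.

\begin{proposition}[Convergence to the minimizer]\label{prop:conv}
We have
\begin{equation}\label{eq:energy}
\limsup_{\epsilon\to0}\F_{\psi_\epsilon}(u^\epsilon;B)\le\F_\phi(u;B),
\end{equation}
and $\nabla u^\epsilon\rightharpoonup\nabla u$ weakly in $L^2(B)$ along a sequence $\epsilon\to0$.
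\end{proposition}

\begin{proof}
By minimality, $\F_{\psi_\epsilon}(u^\epsilon;B)\le\F_{\psi_\epsilon}(u;B)$. Thus \eqref{eq:energy} follows from Lemma~\ref{lem:psi}(iii) and dominated convergence. Since $\psi_\epsilon(t)\ge\phi_1(|t|)\ge\mu(1)(t^2-1)/2$, along a sequence $\epsilon\to0$ the functions $u^\epsilon$ converge weakly in $W^{1,2}(B)$ to some $\bar u\in u+W^{1,2}_0(B)$. Weak lower semicontinuity of convex integrals, Lemma~\ref{lem:psi}(iii) and \eqref{eq:energy} give $\F_{\phi_m}(\bar u;B)\le\F_\phi(u;B)$ for every $m$. By monotone convergence, $\F_\phi(\bar u;B)\le\F_\phi(u;B)$.

We check that $\zeta:=(\bar u-u)/2$, extended by zero, is an admissible perturbation. Mollifying $\lambda^{-1}\zeta(\lambda x)$ and letting $\lambda\downarrow1$, we find a sequence $\zeta_h\in C^\infty_0(B)$ with $\nabla\zeta_h\to\nabla\zeta$ a.e. Jensen's inequality gives $\int\phi(|\nabla\zeta_h|)\,dx\le\int\phi(|\nabla\zeta|)\,dx$, so by Fatou's lemma the left-hand side converges to the right-hand side. Moreover,
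\[
\phi(|(u+\zeta_h)_{x_i}|)\le2^q\big(\phi(|\nabla u|)+\phi(|\nabla\zeta_h|)\big).
\]
The generalized dominated convergence theorem now yields $\F_\phi(u+\zeta_h;B)\to\F_\phi(u+\zeta;B)$. By the minimality of $u$,
\[
\F_\phi\Big(\frac{u+\bar u}2;B\Big)\ge\F_\phi(u;B)\ge\frac{\F_\phi(u;B)+\F_\phi(\bar u;B)}2 ,
\]
and strict convexity forces $\nabla\bar u=\nabla u$ a.e.
\end{proof}

\section{Caccioppoli-type inequalities}\label{sect:cacc}

Let $v\in C^\infty(B)$ be any solution of \eqref{eq:pde}, and write
\[
a_i:=\psi_\epsilon''(v_{x_i})>0,\qquad |z|_a^2:=\sum_{i=1}^na_iz_i^2\quad\text{for } z\in\R^n .
\]
By a \emph{test function} we mean a Lipschitz function with compact support in $B$. Differentiating \eqref{eq:pde} with respect to $x_j$, we get for every test function $\zeta$
\begin{equation}\label{eq:lin}
\sum_{i=1}^n\int_Ba_i\,(v_{x_j})_{x_i}\,\zeta_{x_i}\,dx=0,\qquad j=1,\dots,n .
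\end{equation}
We begin with the ordinary Caccioppoli inequality for this linear equation.

\begin{lemma}\label{lem:cacc}
Let $w=v_{x_j}$ or $w=(v_{x_j}-\ell)_+$, where $1\le j\le n$ and $\ell\in\R$. Then, for every test function $\zeta$,
\begin{align}
\int_B|\nabla(\zeta w)|_a^2\,dx&=\int_Bw^2|\nabla\zeta|_a^2\,dx,\label{eq:cacc1}\\
\int_B\zeta^2|\nabla w|_a^2\,dx&\le4\int_Bw^2|\nabla\zeta|_a^2\,dx.\label{eq:cacc2}
\end{align}
\end{lemma}

\begin{proof}
Test \eqref{eq:lin} with $\zeta^2w$. We may replace $(v_{x_j})_{x_i}$ by $w_{x_i}$, because $\nabla(\zeta^2w)=0$ a.e.\ on $\{w=0\}$. The identity $w_{x_i}(\zeta^2w)_{x_i}=((\zeta w)_{x_i})^2-w^2\zeta_{x_i}^2$ then gives \eqref{eq:cacc1}. Since $\zeta\nabla w=\nabla(\zeta w)-w\nabla\zeta$, \eqref{eq:cacc2} follows from \eqref{eq:cacc1}.
\end{proof}

We now use a truncation of one derivative as the cut-off function for all of them.

\begin{proposition}\label{prop:cacc}
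Let $w=(v_{x_k}-\ell)_+$, where $1\le k\le n$ and $\ell\in\R$. Then, for every test function $\eta$,
\[
\int_Ba_k|\nabla v_{x_k}|^2\,\eta^2w^2\,dx\le4\Big(\sup_{\operatorname{supp}\eta}|\nabla v|^2\Big)\int_Bw^2|\nabla\eta|_a^2\,dx .
\]
\end{proposition}

\begin{proof}
By the symmetry of second derivatives,
\[
a_k|\nabla v_{x_k}|^2=\sum_{j=1}^na_k\big((v_{x_j})_{x_k}\big)^2\le\sum_{j=1}^n|\nabla v_{x_j}|_a^2 .
\]
Apply \eqref{eq:cacc2} to each $v_{x_j}$ with $\zeta=\eta w$, and sum over $j$. This gives
\[
\int_Ba_k|\nabla v_{x_k}|^2\,\eta^2w^2\,dx\le4\int_B|\nabla v|^2\,|\nabla(\eta w)|_a^2\,dx .
\]
Now bound $|\nabla v|$ by its supremum on $\operatorname{supp}\eta$, and apply \eqref{eq:cacc1} to $w$ with $\zeta=\eta$.
\end{proof}

\section{Proof of Main Theorem}\label{sect:proof}

The theorem will follow from a bound for smooth solutions that does not depend on $\epsilon$.

\begin{proposition}[Uniform Lipschitz estimate]\label{prop:lip}
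Every solution $v\in C^\infty(B)$ of \eqref{eq:pde} satisfies
\[
S:=\max_{1\le k\le n}\ \max_{|x|\le r}\ (r-|x|)^n\,\psi_\epsilon(v_{x_k}(x))\le c\,\F_{\psi_\epsilon}(v;B).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1 (choice of a ball).}
We may assume that $S>0$. Let the maximum be attained at the index $k$ and the point $x_0$. Since $-v$ also solves \eqref{eq:pde}, we may assume that $M:=v_{x_k}(x_0)>0$. Put $\rho:=(r-|x_0|)/2$, so that $S=(2\rho)^n\psi_\epsilon(M)$.

On $\overline{B_\rho(x_0)}$ we have $r-|x|\ge\rho$, and hence $\psi_\epsilon(v_{x_i})\le2^n\psi_\epsilon(M)\le\psi_\epsilon(2^nM)$ for all $i$. Together with Lemma~\ref{lem:psi}(i) and (ii), this gives
\[
|v_{x_i}|\le2^nM\quad\text{and}\quad a_i\le c\,\mu_\epsilon(M/2)\qquad\text{on }\overline{B_\rho(x_0)},\quad i=1,\dots,n .
\]
On the other hand, $a_k\ge\mu_\epsilon(M/2)$ wherever $v_{x_k}\ge M/2$. We insert these bounds in Proposition~\ref{prop:cacc} and cancel $\mu_\epsilon(M/2)$. If $w=(v_{x_k}-\ell)_+$ with $\ell\ge M/2$, and $\eta$ is a test function supported in $\overline{B_\rho(x_0)}$, we obtain
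\begin{equation}\label{eq:unweighted}
\int_B|\nabla v_{x_k}|^2\,\eta^2w^2\,dx\le cM^2\int_Bw^2|\nabla\eta|^2\,dx .
\end{equation}

\textbf{Step 2 (comparison of two level sets).}
For $0<s\le1$, let
\[
\ell_s:=\frac{3-s}4\,M\in\Big[\frac M2,\frac{3M}4\Big),
\qquad
E_s:=B_{s\rho}(x_0)\cap\{v_{x_k}>\ell_s\}.
\]
Take
\[
w:=(v_{x_k}-\ell_s)_+,\qquad
\eta(x):=\min\Big\{1,\Big(2-\frac{2|x-x_0|}{s\rho}\Big)_+\Big\},\qquad
f:=\eta w^2 .
\]
Then $f=0$ outside $E_s$, and $f\ge(sM/8)^2$ on $E_{s/2}$. Since $w\le2^nM$ on $B_\rho(x_0)$ and $|\nabla\eta|\le2/(s\rho)$, \eqref{eq:unweighted} yields
\[
\int_B|\nabla f|^2\,dx
\le8\int_B|\nabla v_{x_k}|^2\,\eta^2w^2\,dx+2\int_Bw^4|\nabla\eta|^2\,dx
\le\frac{cM^4}{(s\rho)^2}\,|E_s| .
\]
By \eqref{eq:sobolev} and the Cauchy--Schwarz inequality,
\[
\Big(\frac{sM}8\Big)^2|E_{s/2}|^{\frac{n-1}n}\le c\int_{E_s}|\nabla f|\,dx\le\frac{cM^2}{s\rho}\,|E_s| .
\]
Therefore
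\begin{equation}\label{eq:levels}
s^3\rho\,|E_{s/2}|^{\frac{n-1}n}\le c\,|E_s|\qquad\text{for all } 0<s\le1 .
\end{equation}

\textbf{Step 3 (a density estimate).}
Define
\[
\theta:=\inf_{0<s\le1}\frac{|E_s|}{(s^3\rho)^n}<\infty .
\]
Since $v_{x_k}$ is continuous and $v_{x_k}(x_0)=M$, we have $E_s=B_{s\rho}(x_0)$ for all small $s$. As $E_s$ increases with $s$, it follows that $\theta>0$. Insert $|E_{s/2}|\ge\theta\,(s^3\rho/8)^n$ in \eqref{eq:levels}, divide by $(s^3\rho)^n$, and take the infimum over $s$. The result is $\theta^{\frac{n-1}n}\le c\,\theta$, and so $\theta\ge c^{-n}$.

In particular, $\rho^n\le c\,|E_1|$. Since $v_{x_k}>M/2$ on $E_1$ and $\psi_\epsilon(M)\le2^q\psi_\epsilon(M/2)$, we conclude that
\[
S=(2\rho)^n\psi_\epsilon(M)\le c\,|E_1|\,\psi_\epsilon(M/2)\le c\int_{E_1}\psi_\epsilon(v_{x_k})\,dx\le c\,\F_{\psi_\epsilon}(v;B).\qedhere
\]
\end{proof}

It remains to let $\epsilon\to0$.

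\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k$ and $m$. For $\epsilon<1/m$, Proposition~\ref{prop:lip} and Lemma~\ref{lem:psi}(iii) give
\[
\phi_m\big(\|u^\epsilon_{x_k}\|_{L^\infty(B_{r/2})}\big)\le c\,r^{-n}\F_{\psi_\epsilon}(u^\epsilon;B).
\]
The $L^\infty$ norm is lower semicontinuous under weak convergence in $L^2$. Hence, by Proposition~\ref{prop:conv}, $u_{x_k}\in L^\infty(B_{r/2})$ and
\[
\phi_m\big(\|u_{x_k}\|_{L^\infty(B_{r/2})}\big)\le c\,r^{-n}\F_\phi(u;B)\le c\fint_{B_{2r}}\phi(|\nabla u|)\,dx .
\]
Let $m\to\infty$ and apply $\phi^{-1}$, which satisfies $\phi^{-1}(ct)\le c\,\phi^{-1}(t)$ by concavity. Summing over $k$ gives \eqref{eq:main}. Since $B_{2r}\Subset\Omega$ was arbitrary, $u$ is locally Lipschitz in $\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM}
S.~Almi, C.~Leone and G.~Manzo, \emph{Gradient regularity for double-phase orthotropic functionals}, arXiv:2507.18474.

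\bibitem{BB18}
P.~Bousquet and L.~Brasco, \emph{$C^1$ regularity of orthotropic $p$-harmonic functions in the plane}, Anal. PDE \textbf{11} (2018), 813--854.

\bibitem{BB20}
P.~Bousquet and L.~Brasco, \emph{Lipschitz regularity for orthotropic functionals with nonstandard growth conditions}, Rev. Mat. Iberoam. \textbf{36} (2020), 1989--2032.

\bibitem{BBJ}
P.~Bousquet, L.~Brasco and V.~Julin, \emph{Lipschitz regularity for local minimizers of some widely degenerate problems}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 1235--1274.

\bibitem{BBL}
P.~Bousquet, L.~Brasco and C.~Leone, \emph{Singular orthotropic functionals with nonstandard growth conditions}, arXiv:2211.07308.

\bibitem{BBLV}
P.~Bousquet, L.~Brasco, C.~Leone and A.~Verde, \emph{On the Lipschitz character of orthotropic $p$-harmonic functions}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Art.~88.

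\bibitem{DeG}
E.~De~Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3} (1957), 25--43.

\bibitem{Dem}
F.~Demengel, \emph{Lipschitz interior regularity for the viscosity and weak solutions of the pseudo $p$-Laplacian equation}, Adv. Differential Equations \textbf{21} (2016), 373--400.

\bibitem{DiB}
E.~DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{FR}
X.~Fern\'andez-Real and X.~Ros-Oton, \emph{Regularity Theory for Elliptic PDE}, Zurich Lectures in Advanced Mathematics, EMS Press, Berlin, 2022.

\bibitem{HO}
P.~H\"ast\"o and J.~Ok, \emph{Maximal regularity for local minimizers of non-autonomous functionals}, J. Eur. Math. Soc. \textbf{24} (2022), 1285--1334.

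\bibitem{Kat}
Y.~Katgi, \emph{Sharp gradient regularity for planar orthotropic $p$-harmonic functions}, arXiv:2612.15237.

\bibitem{LOS}
M.~Lee, J.~Ok and B.~Stroffolini, \emph{Lipschitz regularity for orthotropic functionals with general growth}, arXiv:2607.04773.

\bibitem{Lie91}
G.~M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations \textbf{16} (1991), 311--361.

\bibitem{Lie05}
G.~M. Lieberman, \emph{Gradient estimates for anisotropic elliptic equations}, Adv. Differential Equations \textbf{10} (2005), 767--812.

\bibitem{Sch}
R.~Schoen, \emph{Analytic aspects of the harmonic map problem}, Seminar on Nonlinear Partial Differential Equations, Math. Sci. Res. Inst. Publ., vol.~2, Springer, New York, 1984, pp.~321--358.

\bibitem{UU}
N.~N. Ural'tseva and A.~B. Urdaletova, \emph{The boundedness of the gradients of generalized solutions of degenerate quasilinear nonuniformly elliptic equations}, Vestnik Leningrad Univ. Math. \textbf{16} (1984), 263--270.

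\end{thebibliography}

\end{document}
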